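# A short proof that the shrinking sphere and Angenent's torus can be desingularized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Møller's theorem gives closed embedded self-shrinkers in $\mathbb R^3$ of every large even genus, converging to the union of the round sphere and a torus of revolution. We give a self-contained proof. It uses no numerical computation, no general desingularization theorem, and no nondegeneracy of the torus.

## 1. Introduction

Write points of $\mathbb R^3$ as $X=(x,r\cos\theta,r\sin\theta)$. A surface with unit normal $\nu$ and mean curvature $H=\operatorname{div}\nu$ is a *self-shrinker* if
$$\mathcal H:=H-\tfrac12X\cdot\nu=0 .$$
The sphere $S=\{|X|=2\}$ is an example.

For $k\ge2$ and $\theta_0\in\{0,\pi/k\}$, let $G$ be the group of order $4k$ generated by
$$\theta\mapsto\theta+2\pi/k,\qquad \theta\mapsto-\theta,\qquad \iota:(x,\theta)\mapsto(-x,\theta+\theta_0).$$
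For $\theta_0=0$ this is the prismatic group $D_{kh}$, which arises in Møller's construction. For $\theta_0=\pi/k$ it is the antiprismatic group, which is isomorphic to the dihedral group with $4k$ elements. We treat both at once.

**Theorem.** *There is an embedded self-shrinking torus of revolution $T$, meeting $S$ transversally in exactly two circles, with the following property. For every sufficiently large $k$ and either choice of $G$, there is a smooth, closed, connected, embedded, orientable surface $\Sigma_{2k}\subset\mathbb R^3$ such that:*

1. *$\Sigma_{2k}$ is a self-shrinker of genus $g=2k$.*
2. *The symmetry group of $\Sigma_{2k}$ is $G$, which has $2g$ elements.*
3. *As $k\to\infty$, $\Sigma_{2k}\to S\cup T$ in the Hausdorff sense, and locally smoothly away from $S\cap T$.*

### Previous work

Angenent [1] constructed a shrinking torus. The theorem, with a mirror plane $\{x=0\}$, is due to Møller [9], whose proof is the only one I know. It has two parts.

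The first is Kapouleas's general desingularization theorem, whose proof is outlined in [4, Theorem 3.1]. The second is the verification of that theorem's hypotheses: six boundary value problems for the Jacobi operator, on pieces of $S$ and $T$, must have trivial kernel. This is reduced to explicit Grönwall estimates around numerically chosen test functions, to be checked by computer.

Duan [2] has recently proved by hand that the torus is unique and that its profile is a nondegenerate closed geodesic; see also [12, 13] on uniqueness. This settles one of the six problems. Related constructions are the desingularization of the sphere and a plane [5, 11], and the closed shrinkers obtained by doubling [6].

### What is new

The contribution is the proof, which simplifies both parts.

- **Four of the six problems do not arise.** These are the ones with Dirichlet conditions on $S\cap T$. One integration by parts shows that limits of Jacobi fields continue smoothly across the circles, on $S$ and on $T$ separately.
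- **Nondegeneracy of the torus is not needed.** The shooting argument that produces $T$ also produces a sign change, and we apply the intermediate value theorem after gluing. The only spectral fact used about $S\cup T$ is that $d(d+1)=4$ has no integer solution.
- **The gluing is short enough to prove in full.** We insert a Scherk surface in a fixed chart, with no parameters for unbalancing or dislocating its wings. We then need one power weight, one blow-up argument and one contraction mapping.

Apart from standard ODE and elliptic theory, we use only the classical facts about Scherk's surface stated in Section 3.

Several ideas are borrowed. The shooting scheme is Angenent's, and identities (2) and (3) below appear in graphical form in [2]. Desingularization by Scherk surfaces goes back to Kapouleas [3] and Traizet [14]. The use of the Gauss map to find Jacobi fields follows [3, 10]. Weighted estimates proved by blow-up, with finitely many added geometric parameters, are a standard gluing technique; see for example [8].

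### Conventions

*Symmetric* means invariant under all rotations about the $x$-axis and under $x\mapsto -x$. The positive constants $c,C$ are independent of $k$ and of the parameter $R$ below.

Under a variation with velocity $V$,
$$\dot{\mathcal H}=-L(V\cdot\nu)+V^\top\!\cdot\nabla\mathcal H,\qquad L=\Delta-\tfrac12X\cdot\nabla+|A|^2+\tfrac12 .\tag{1}$$
The operator $L$ is formally self-adjoint for the measure $dm=e^{-|X|^2/4}\,d\mathrm{Area}$.

## 2. The torus

Let $\gamma(s)=(x,r)$ be a curve in $\{r>0\}$ with unit tangent $\gamma'=(\cos\psi,-\sin\psi)$ and normal $\nu=(\sin\psi,\cos\psi)$. Its surface of revolution has
$$\mathcal H=\psi'-\kappa,\qquad \kappa:=\frac x2\sin\psi+\Big(\frac r2-\frac1r\Big)\cos\psi .$$
Put $\omega=re^{-(x^2+r^2)/4}$. Along solutions of $\psi'=\kappa$, differentiation gives
$$(\omega\kappa)'=-\omega r^{-2}\sin\psi\cos\psi,\tag{2}$$
$$(re^{-r^2/4}\cos\psi)'=-\tfrac12\,x\,re^{-r^2/4}\sin^2\psi .\tag{3}$$

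For $R\ge2$ let $\gamma_R$ be the solution starting at $(0,R)$ with $\psi=0$. Call $R$ **good** if there is $\ell>0$ such that
$$x(\ell)=0,\qquad \kappa>0\ \text{ on }[0,\ell],\qquad \Theta(R):=\psi(\ell)\le\pi .$$
The value $R=2$ is not good, since $\gamma_2$ is a quarter circle ending on $\{r=0\}$.

If $R$ is good, then $\pi/2<\Theta\le\pi$. The arc $\gamma_R[0,\ell]$ and a segment of $\{x=0\}$ bound a convex region $\Omega_R$, and $\kappa(\ell)>0$ forces $r(\ell)<\sqrt2$. Since $x'(\ell)<0$, the first return time $\ell$ and the angle $\Theta$ are analytic functions near $R$. A nearby value is good exactly when $\Theta\le\pi$ there.

**Lemma 1.** *Every large $R$ is good, and its arc meets the circle $x^2+r^2=4$ exactly once.*

*Proof.* As long as $s\le1$ and $0\le\psi\le\pi/2$, we have $R-1\le r\le R$ and $0\le x\le1$. Hence
$$R\ \ge\ \psi'\ \ge\ \tfrac x2\sin\psi+\tfrac R4\cos\psi\ >0 .$$
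So $\psi\le1$ on $[0,1/R]$, which gives $x(1/R)\ge1/(2R)$ and $\psi(1/R)\ge1/8$. From then on $x\sin\psi\ge c/R$, so $\eta=\frac\pi2-\psi+R^{-2}$ satisfies $\eta'\le-cR\eta$. Therefore $\psi$ reaches $\pi/2$ at a time $s_1=O(R^{-1}\log R)$. Write $\gamma_R(s_1)=(a,b)$. Then $b>2$, and $0<a\le s_1\to0$ as $R\to\infty$.

Follow the curve from $s_1$ until $x=0$, $r=2a$ or $\psi=\pi$, whichever comes first. On this stretch $\kappa>0$ by (2), and both $x$ and $r$ decrease. Integrating (3) with $r$ as the variable gives
$$-r\cos\psi=e^{r^2/4}\int_r^b\tfrac t2e^{-t^2/4}\,(x\sin\psi)\big|_{r=t}\,dt\ \le\ a .\tag{4}$$
Thus $|\cos\psi|\le a/r\le\frac12$. So the stretch has finite length and does not end with $\psi=\pi$.

Suppose it reaches $r=2a$, and let $x_1>0$ be the value of $x$ at $r=1$. For $2a\le r\le1$, the part of the integral in (4) over $[1,2]$ shows that $-r\cos\psi\ge cx_1$. Hence $dx/dr=-\cot\psi\ge cx_1/r$, and integration gives $x_1\ge cx_1\log\frac1{2a}$. This is false for small $a$.

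So the stretch ends with $x=0$, and $R$ is good. Finally, $x^2+r^2$ exceeds $4$ up to time $s_1$, and afterwards decreases strictly to $r(\ell)^2<2$. ∎

**Lemma 2.** *The set of good values is closed.*

*Proof.* We have $\kappa=\nu\cdot(\frac x2,\frac r2-\frac1r)$, and this vector field is tangent to $\{x=0\}$. For good $R$ the divergence theorem therefore gives
$$\int_{\Omega_R}(1+r^{-2})\,dx\,dr=\int_0^\ell\kappa\,ds\le\pi .\tag{5}$$

Let $R_j\to R$ with each $R_j$ good. A short initial piece of $\gamma_R$ is strictly convex, so for large $j$ the convex regions $\Omega_{R_j}$ contain a common disc $B$. The integral of $1+r^{-2}$ over the convex hull of $B$ and a point tends to infinity if the point tends to infinity or to $\{r=0\}$. By (5), the regions lie in a fixed compact subset of $\{r>0\}$. Being convex, they have bounded perimeter.

A subsequence of the arcs therefore converges to an arc $\gamma_R[0,\ell]$ with $\ell>0$, $x(\ell)=0$, $\kappa\ge0$ and $\psi(\ell)\le\pi$. Where $x$ is largest, $\psi=\pi/2$ and $\kappa=x/2>0$. By (2), $\omega\kappa$ is smallest at that point. Hence $\kappa>0$ throughout. ∎

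The next proposition places the torus in a family of tori whose error changes sign.

**Proposition 3.** *There are a compact interval $I$ with midpoint $R_*>2$, a smooth function $\lambda$ on $I$, a smooth symmetric function $\zeta$ compactly supported in $\{|X|<2\}$, and a smooth family of embedded symmetric tori $T_R$ through $q_0=(0,R,0)$, $R\in I$, with the following properties.*

- **(a)** *$\mathcal H=\lambda(R)\zeta$ on $T_R$ for the outward normal, and $\lambda(R)$ has the sign of $R-R_*$. In particular $T:=T_{R_*}$ is a self-shrinker.*
- **(b)** *$T_R$ meets $S$ transversally, in one circle in $\{x>0\}$ and its mirror image.*
- **(c)** *Put $\tilde L=L+\lambda\,\partial_\nu\zeta$. If a smooth symmetric function $v$ on $T_R$ and a number $\mu$ satisfy $\tilde Lv+\mu\zeta=0$ and $v(q_0)=0$, then $v=0$ and $\mu=0$.*

*Proof.* By Lemmas 1 and 2 there is a least $R_*$ such that all of $[R_*,\infty)$ is good, and $R_*>2$. We have $\Theta\le\pi$ to the right of $R_*$, and $\Theta>\pi$ at points arbitrarily close to $R_*$ on the left. By analyticity,
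$$\pi-\Theta(R)\ \text{ has the sign of }\ R-R_*\quad\text{near }R_* .\tag{6}$$
In particular $\Theta(R_*)=\pi$. The ODE is invariant under reflection in $\{x=0\}$, so the arc of $R_*$ and its mirror image form a smooth closed convex curve. This curve generates $T$.

For $R\ge R_*$ the endpoints of the arc are off the circle $x^2+r^2=4$. The circle solves the same ODE, so by uniqueness all crossings are transversal. Their number is therefore constant on $[R_*,\infty)$, and it equals one by Lemma 1.

On rotationally invariant functions, $Lv=\omega^{-1}(\omega v')'+(|A|^2+\frac12)v$. Along $\gamma_{R_*}$ let $J$ solve $LJ=0$ with $J(\ell)=1$ and $J'(\ell)=0$. Choose a smooth $\zeta(x,r)\ge0$ that is even in $x$ and positive at $\gamma_{R_*}(\ell)$. Take its support so close to that point that it lies in $\{r>0,\ |X|<2\}$, and that $J>0$ where the arc meets it.

Now shoot from $(0,R)$ with the equation $\psi'=\kappa+\lambda\zeta$. The return angle $\Theta(R,\lambda)$ is smooth near $(R_*,0)$. By (1), the function $v_0=\partial_\lambda\gamma\cdot\nu$ satisfies
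$$\tilde Lv_0+\zeta=0,\qquad v_0(0)=v_0'(0)=0 .$$
Also $v_0'=-\partial_\lambda\psi+\psi'\,\partial_\lambda\gamma\cdot\gamma'$. At parameters where $\Theta=\pi$, differentiating $x(\ell)=0$ gives $\partial_\lambda\gamma\cdot\gamma'=-\partial_\lambda\ell$ at $s=\ell$. At such parameters, then,
$$\partial_\lambda\Theta=-v_0'(\ell).\tag{7}$$
At $(R_*,0)$, Green's formula gives $\omega(\ell)v_0'(\ell)=-\int_0^\ell\omega J\zeta\,ds<0$. So $\partial_\lambda\Theta>0$ near $(R_*,0)$.

The implicit function theorem now gives $\lambda(R)$ on a small interval $I$, with $\lambda(R_*)=0$ and $\Theta(R,\lambda(R))=\pi$. Reflecting and rotating these arcs gives the tori $T_R$. Part (a) follows from (6) and $\partial_\lambda\Theta>0$. Embeddedness and (b) hold at $R_*$, hence on $I$ if $I$ is small.

In (c), symmetry gives $v'(0)=v'(\ell)=0$. Since $v(0)=0$, ODE uniqueness gives $v=\mu v_0$. Then (7) gives $\mu\,\partial_\lambda\Theta=0$, so $\mu=0$. ∎

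## 3. The approximate solution

### Scherk's surface

For $0<\alpha<\pi/2$ put $e_\pm=(\cos\alpha,\pm\sin\alpha)$ and
$$K=K_\alpha=\Big\{(y,z)\in\mathbb R^2\times\mathbb R:\ \cos^2\!\alpha\,\cosh\frac{y_1}{\cos\alpha}-\sin^2\!\alpha\,\cosh\frac{y_2}{\sin\alpha}=\cos z\Big\}.$$
We use the following classical facts; see [7] and [3, §2].

- **(K1)** $K$ is a connected, properly embedded minimal surface, depending smoothly on $\alpha$.
- **(K2)** $K$ consists of a *core*, on which $|y|$ is bounded, and four disjoint *wings*. Each wing is the normal graph of a function $h(s,z)$ over a half-plane $\{(se,z):s\ge s_0\}$, where $e\in\{\pm e_+,\pm e_-\}$ and $s_0$ is large. As $s\to\infty$, $h$ converges exponentially to a constant, with all derivatives and locally uniformly in $\alpha$.
- **(K3)** The Gauss map $n$ is a conformal diffeomorphism from $K/(z\sim z+2\pi)$ onto the unit sphere minus four points.

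Let $Q_1=(y_1,0,0)$ and $Q_2=(0,y_2,\pi)$ be the points of $K$ of this form with $y_1,y_2>0$. The normals at $Q_1$ and $Q_2$ are parallel to the $y_1$-axis and the $y_2$-axis respectively.

**Lemma 4.** *Let $\Delta u+|A|^2u=0$ on $K$, where $u$ is even and $2\pi$-periodic in $z$. If $|u|\le C(1+|y|)^{3/4}$ and $u(Q_1)=u(Q_2)=0$, then $u=0$.*

*Proof.* The Gauss map pulls the round metric back to $\frac12|A|^2$ times the metric of $K$. By (K3), $u$ becomes a solution of $\Delta u+2u=0$ on the punctured unit sphere. By (K2), $u=O(|\log d|^{3/4})$ at small distance $d$ from a puncture. This is $o(|\log d|)$, so the singularities are removable.

Thus $u=a\cdot n$ for some $a\in\mathbb R^3$. Evenness gives $a_3=0$, and the two zeros give $a_1=a_2=0$. ∎

### Inserting it

Let $\varepsilon=1/k$ and $R\in I$, and write $\lambda=\lambda(R)$ and $\mathcal C=S\cap T_R$. Let $p=(x_0,r_0)$, with $x_0>0$, be the point where the two profile curves cross. Parametrize them by arclength as $\gamma_\pm$ with $\gamma_\pm(0)=p$, and let $2\alpha$ be the angle between $\gamma_+'(0)$ and $\gamma_-'(0)$.

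Define coordinates $y$ near $p$ by
$$y=ae_++be_-\ \longmapsto\ \gamma_+(r_0a)+\gamma_-(r_0b)-p .$$
For a small fixed $\delta$, $(y,\theta)$ are coordinates on a solid torus $U=\{|y|<4\delta\}$ that lies in $\{x>0\}$ and misses the support of $\zeta$. They have two properties:

- $(S\cup T_R)\cap U$ is given by the two planes $y\in\mathbb Re_\pm$.
- Along $y=0$ the Euclidean metric equals the flat metric $g_0=r_0^2(dy^2+d\theta^2)$.

Fix a smooth cutoff $\chi$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. Inside $U$, replace the two planes by $\varepsilon K$, with each wing changed to the graph of
$$h_\varepsilon(s,\theta)=\chi(s)\,\varepsilon\,h(s/\varepsilon,\theta/\varepsilon).$$
Inside $\iota U$ use the image of this piece under $\iota$, and elsewhere keep $S\cup T_R$. For large $k$ the result is a smooth, closed, connected, embedded, $G$-invariant surface $M$, depending smoothly on $R$.

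We removed four annuli from $S\sqcup T_R$ and inserted two pieces, each of Euler characteristic $-2k$ by (K3). So $M$ has Euler characteristic $2-4k$, and its **genus is $2k$**.

Orient $M$ by the normal $\nu$ that agrees with the outward normal of $T_R$ on the remaining annulus of $T_R$ inside $S$. This annulus contains $M\cap\operatorname{supp}\zeta$. The normal $\nu$ is either the inward or the outward normal of $M$, so it is $G$-equivariant.

### Estimates

Put $\rho=\varepsilon+\operatorname{dist}(\cdot,\mathcal C)$. It is comparable to $\varepsilon$ on the cores and to $s$ on the wings. By (K2),
$$|D^ih_\varepsilon|\le C_i\,\varepsilon s^{-i}\qquad(i\ge0).\tag{8}$$

Together with the compactness of the core of $K$ modulo its period, this shows that $M$ has *bounded geometry at scale $\rho$*. That is, for a fixed small $c_0$ and every $q\in M$, the surface $M\cap B(q,2c_0\rho(q))$, dilated by $1/\rho(q)$, is a single graph of small slope with uniformly bounded derivatives of each order.

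Each core has area $O(k\varepsilon^2)=O(\varepsilon)$, so $\operatorname{Area}\{\rho\le t\}\le Ct$ for all $t>0$. Consequently
$$\int_M\rho^{-5/4}\,dm\le C\varepsilon^{-1/4},\qquad \int_{\{\rho\le t\}}\rho^{-1/4}\,dm\le Ct^{3/4}.\tag{9}$$

**Lemma 5.** *The error $E=\mathcal H-\lambda\zeta$ of $M$ satisfies $|E|+\rho|\nabla E|\le C\varepsilon/\rho$.*

*Proof.* Outside $U\cup\iota U$ we have $E=0$, so it suffices to work in $U$, where $E=\mathcal H$. For any surface in $U$, let $n,A_0,H_0$ be its normal, second fundamental form and mean curvature with respect to $g_0$. The coordinate formula for mean curvature gives
$$\mathcal H=H_0+\mathbf a(y,n)\cdot A_0+\mathbf b(y,n),$$
where $\mathbf a$ and $\mathbf b$ are smooth and do not depend on the surface. Since the two metrics agree along $y=0$, we have $\mathbf a(0,n)=0$. Since the two planes represent self-shrinkers, $\mathbf b$ vanishes on them. We estimate the three terms on $M$.

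The term $H_0$ vanishes except where $\delta\le s\le2\delta$. There it is $O(\varepsilon)$ in $C^1$ by (8).

By (8) on the wings and by scaling on the core, $|A_0|+\rho|\nabla A_0|\le C\varepsilon/\rho^2$. It follows that $|\mathbf a|+\rho|\nabla\mathbf a|\le C\rho$. These two bounds control the second term.

On the core, $|\mathbf b|+\rho|\nabla\mathbf b|\le C\le C'\varepsilon/\rho$. On a wing, $\mathbf b=B(s,h_\varepsilon,Dh_\varepsilon)$ with $B$ smooth and $B(s,0,0)=0$. So (8) gives $|\mathbf b|+s|\nabla\mathbf b|\le C\varepsilon/s$. ∎

## 4. The equation and its linearization

Let $M_q=M\cap B(q,c_0\rho(q))$, with its metric divided by $\rho(q)^2$. Define
$$\|u\|_{i,\beta}=\sup_{q\in M}\ \rho(q)^{-\beta}\,\|u\|_{C^{i,1/2}(M_q)} .$$

We must allow the cores to move. For $\tau\in\mathbb R^2$, let $V_\tau$ be the symmetric vector field supported in $U\cup\iota U$ with
$$V_\tau=\chi(|y|)\,(\tau_1X+\tau_2\,\partial_x)\quad\text{in }U .$$
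For small $\tau$, the map $\Phi_\tau=\mathrm{id}+V_\tau$ is a diffeomorphism that commutes with $G$ and is a similarity near each core. Since $r_0>0$, the map $\tau\mapsto V_\tau(p)$ is an isomorphism onto the $(x,r)$-plane.

Let $q_1,q_2\in M$ be the points with coordinates $\varepsilon Q_1,\varepsilon Q_2$. We use two Banach spaces.

- $\mathcal X$ consists of the triples $w=(u,\tau,\mu)\in C^{2,1/2}(M)\times\mathbb R^2\times\mathbb R$ such that $u$ is $G$-invariant and $u(q_0)=u(q_1)=u(q_2)=0$. Its norm is $\|u\|_{2,3/4}+|\tau|+|\mu|$.
- $\mathcal Y$ consists of the $G$-invariant functions $f\in C^{0,1/2}(M)$. Its norm is $\|f\|_{0,-5/4}$.

For small $w\in\mathcal X$, define $N(w)\in\mathcal Y$ to be the function
$$\mathcal H-(\lambda+\mu)\zeta\quad\text{evaluated along the immersion}\quad\Phi_\tau(X+u\nu):M\to\mathbb R^3 .$$
Then $N(0)=E$, so Lemma 5 gives
$$\|N(0)\|\le C\varepsilon.\tag{10}$$
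By (1), the operator $P=-DN(0)$ is
$$Pw=\tilde Lu+Z_\tau+\mu\zeta,\qquad Z_\tau=L(V_\tau\cdot\nu)-V_\tau^\top\!\cdot\nabla E .\tag{11}$$

**Lemma 6.**

- **(a)** *$|Z_\tau|+\rho|\nabla Z_\tau|\le C|\tau|$ and $|L(V_\tau\cdot\nu)|\le C|\tau|/\rho$.*
- **(b)** *On the ball $\|w\|\le c\varepsilon^{1/4}$, the map $N$ is smooth and $\|DN(w)-DN(0)\|\le C\varepsilon^{-1/4}\|w\|$.*

*Proof.* (a) Away from $\{|y|<\delta\}$ and its mirror image, $M$ has uniformly bounded geometry and the bounds are clear. On $\{|y|<\delta\}$, the similarity $\Phi_\tau$ preserves $\nu$ and divides $H$ by $1+\tau_1$. There we have
$$Z_\tau=\tau_1H+\tfrac12V_\tau\cdot\nu,\qquad H=E+\tfrac12X\cdot\nu .$$
The first bound follows from Lemma 5 and $|A|\le C/\rho$. The second follows from the first and (11), because $|\nabla E|\le C/\rho$.

(b) Fix $q\in M$, write $\rho=\rho(q)$, and dilate by $1/\rho$ about $q$. The graph function becomes $\hat u=u/\rho$, and
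$$\|\hat u\|_{C^{2,1/2}(M_q)}+|\tau|+|\mu|\le C\rho^{-1/4}\|w\| .$$
Up to a translation, $\Phi_\tau$ becomes $Y\mapsto\rho^{-1}\big(\Phi_\tau(q+\rho Y)-\Phi_\tau(q)\big)$. This map is smooth in $(Y,\tau)$ with uniform bounds on $|Y|\le1$.

By bounded geometry, $\rho N(w)$ is therefore a smooth function of the point of $M_q$ and of $(\hat u,D\hat u,D^2\hat u,\tau,\mu)$. Its derivatives are uniformly bounded while these arguments are small. Hence
$$\|(DN(w)-DN(0))w'\|_{C^{0,1/2}(M_q)}\le C\rho^{-1}\cdot\rho^{-1/4}\|w\|\cdot\rho^{-1/4}\|w'\| .$$
Multiply by $\rho^{5/4}$ and use $\rho\ge\varepsilon$. ∎

The next proposition is the main step. Its bound is not uniform in $k$, but the error (10) is small enough to absorb the loss.

**Proposition 7.** *For all large $k$ and all $R\in I$, the operator $P:\mathcal X\to\mathcal Y$ is invertible, and $\|P^{-1}\|\le C\varepsilon^{-1/4}$.*

*Proof.* On $G$-invariant functions, $\tilde L:C^{2,1/2}\to C^{0,1/2}$ is a compact perturbation of the isomorphism $\Delta-1$. We have imposed three independent conditions and added three parameters, so $P$ is Fredholm of index zero. It therefore suffices to prove $\|w\|\le C\varepsilon^{-1/4}\|Pw\|$.

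Suppose this fails. Then there are $k_j\to\infty$, $R_j\to R$, and $w_j=(u_j,\tau_j,\mu_j)$ on the corresponding surfaces $M_j$, such that
$$\|w_j\|=1,\qquad f_j:=Pw_j,\qquad\|f_j\|=o(\varepsilon_j^{1/4}).$$
By (9), $\int_{M_j}|f_j|\,dm\to0$. We pass to subsequences freely, and assume $\tau_j\to\tau$ and $\mu_j\to\mu$.

**Step 1: the limit away from the circles.** Let $W=S\sqcup T_R$, with outward normal $\bar\nu$. Away from $\mathcal C$, the surfaces $M_j$ converge smoothly to $W$, and $\nu_j\to\pm\bar\nu$ on each component. The sign is $+$ on the support of $\zeta$.

By Arzelà–Ascoli, $u_j\nu_j\to u\bar\nu$ locally in $C^2$ away from $\mathcal C$, for a function $u$ with $|u|\le\operatorname{dist}(\cdot,\mathcal C)^{3/4}$. Since $u_j$ is $G$-invariant and $k_j\to\infty$, the function $u$ is symmetric. By (11) and Lemma 5,
$$v:=u+V_\tau\cdot\bar\nu\qquad\text{solves}\qquad\tilde Lv+\mu\zeta=0\quad\text{away from }\mathcal C .$$

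The function $v$ extends continuously to each of $S$ and $T_R$, with $v=V_\tau\cdot\bar\nu$ on $\mathcal C$. On each profile curve it solves a regular linear ODE on both sides of $p$, so it has one-sided derivatives at $p$. Let $a_S$ and $a_T$ be the jumps of $v'$ at $p$ along the two curves.

**Step 2: the jumps vanish.** Fix $\sigma\in\mathbb R^2$ and put $\varphi_j=V_\sigma\cdot\nu_j$. The supports of $\zeta$ and $\varphi_j$ are disjoint. Multiplying (11) by $\varphi_j$ and integrating by parts gives
$$\int_{M_j}\big(u_j\,L\varphi_j+Z_{\tau_j}\varphi_j\big)\,dm=\int_{M_j}f_j\varphi_j\,dm\longrightarrow0 .$$
By Lemma 6(a), the integrand on the left is $O(\rho^{-1/4})$. By (9), the region $\{\rho\le t\}$ contributes $O(t^{3/4})$, uniformly in $j$. So we may pass to the limit. The sign of the limiting normal cancels in each product, and with $\varphi=V_\sigma\cdot\bar\nu$ we obtain
$$0=\int_W\big(u\,L\varphi+\varphi\,L(V_\tau\cdot\bar\nu)\big)\,dm=\int_Wv\,L\varphi\,dm .$$

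Apply Green's formula on the components of $W\setminus\mathcal C$. Since $v$ is continuous, only the jumps of $v'$ contribute, and the two circles contribute equally. The result is
$$V_\sigma(p)\cdot\big(a_S\,\bar\nu_S(p)+a_T\,\bar\nu_T(p)\big)=0,$$
where $\bar\nu_S$ and $\bar\nu_T$ are the normals of $S$ and $T_R$. The vector $V_\sigma(p)$ is arbitrary in the $(x,r)$-plane, and the two normals are independent. Hence $a_S=a_T=0$, and $v$ is a smooth solution on all of $S$ and on all of $T_R$.

**Step 3: the limit is zero.** On $S$ the equation is $\Delta v+v=0$. The eigenvalues of $-\Delta$ on $S$ are $d(d+1)/4$ for integers $d\ge0$, and none equals $1$. So $v=0$ on $S$.

On $T_R$ we have $v(q_0)=0$, so Proposition 3(c) gives $v=0$ and $\mu=0$. Now $V_\tau(p)$ is orthogonal to both normals at $p$. Hence $\tau=0$, and then $u=0$.

**Step 4: nothing concentrates at the circles.** By Step 3 and Lemma 6(a), $\|u_j\|_{2,3/4}\to1$ and $\|\tilde Lu_j\|_{0,-5/4}\to0$. The interior Schauder estimate at scale $\rho$ gives
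$$\|u_j\|_{2,3/4}\le C\big(\|\tilde Lu_j\|_{0,-5/4}+\sup\rho^{-3/4}|u_j|\big).$$
So there are points $\xi_j\in M_j$ with $|u_j(\xi_j)|\ge c\rho_j^{3/4}$, where $\rho_j=\rho(\xi_j)$. Since $u=0$, we have $\rho_j\to0$. Using $G$, we may assume that $\xi_j\in U$ and $|\theta(\xi_j)|\le\pi\varepsilon_j$. There are two cases.

*Case 1: $\rho_j/\varepsilon_j$ is bounded.* Dilate the coordinates $(y,\theta)$ by $1/\varepsilon_j$. The surfaces converge to $K$, the rescaled metrics converge to $g_0$, and the points $\xi_j$ stay bounded. The functions $\varepsilon_j^{-3/4}u_j$ converge to a nonzero function satisfying all the hypotheses of Lemma 4. This is a contradiction.

*Case 2: $\rho_j/\varepsilon_j\to\infty$.* Dilate the coordinates by $1/\rho_j$. By (8), the wing containing $\xi_j$ converges locally smoothly to an open half-plane $\{s>0\}$, and $\xi_j$ converges to a point of it. The functions $\rho_j^{-3/4}u_j$ converge to a nonzero harmonic function $\hat u$ with $|\hat u|\le Cs^{3/4}$. Their periods $2\pi\varepsilon_j/\rho_j$ tend to zero, so $\hat u$ depends only on $s$ and is therefore affine. The bound, as $s\to0$ and as $s\to\infty$, forces $\hat u=0$. This is again a contradiction. ∎

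## 5. Proof of the theorem

**Solving up to a multiple of $\zeta$.** On the ball $\|w\|\le\varepsilon^{2/3}$ consider the map $F(w)=w+P^{-1}N(w)$. Its derivative is $P^{-1}(DN(w)-DN(0))$. By (10), Lemma 6(b) and Proposition 7,
$$\|F(0)\|\le C\varepsilon^{3/4},\qquad\|DF(w)\|\le C\varepsilon^{-1/4}\,\varepsilon^{-1/4}\,\varepsilon^{2/3}=C\varepsilon^{1/6}.$$
For large $k$, $F$ is therefore a contraction of this ball into itself. So for each $R\in I$, the map $N$ has a unique zero $w_R=(u_R,\tau_R,\mu_R)$ in the ball, and
$$\|w_R\|\le C\varepsilon^{3/4}.\tag{12}$$

For fixed $k$, the number $\mu_R$ depends continuously on $R$. Indeed, let $R_j\to R$. All the data of the construction converge. By (12) and Arzelà–Ascoli, every subsequence of $w_{R_j}$ has a further subsequence converging in $C^2$ to a zero of $N$ in $\mathcal X$ of norm at most $C\varepsilon^{3/4}<\varepsilon^{2/3}$. By uniqueness, that zero is $w_R$.

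**Choosing $R$.** The function $\lambda(R)$ is independent of $k$ and has opposite signs at the two ends of $I$. By (12), for large $k$ the function $\lambda(R)+\mu_R$ also has opposite signs there. So it vanishes at some $R_k\in I$. For this value of $R$ define
$$\Sigma_{2k}=\Phi_{\tau_R}\big(\{X+u_R\,\nu:X\in M\}\big).$$
This surface satisfies $\mathcal H=0$, and it is smooth by elliptic regularity.

**Embeddedness and genus.** By (12),
$$|u_R|/\rho+|\nabla u_R|\le C\varepsilon^{1/2}.\tag{13}$$
Two points of $M$ with the same image under $X+u_R\nu$ must therefore lie in a common piece $M_q$. On that piece the map is $C^1$-close to the inclusion, hence injective. Since $\Phi_{\tau_R}$ is a diffeomorphism, $\Sigma_{2k}$ is embedded and diffeomorphic to $M$. It is thus closed, connected and orientable, of genus $2k$. This proves assertion 1.

**Convergence.** We have $|\lambda(R_k)|=|\mu_{R_k}|\to0$, and $R_*$ is the only zero of $\lambda$ in $I$. Hence $R_k\to R_*$. By (8) and (12), $\Sigma_{2k}\to S\cup T$ in the Hausdorff sense, and locally in $C^{2,1/2}$ as a single graph away from $S\cap T$. Interior elliptic estimates make this convergence smooth. This proves assertion 3.

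**Symmetry.** The surface $\Sigma_{2k}$ is $G$-invariant by construction. It remains to see that its full symmetry group $G'$ is no larger.

The group $G'$ is finite because the genus exceeds one. It fixes the centroid of $\Sigma_{2k}$, which is the origin. A finite subgroup of $O(3)$ containing a rotation of order $k\ge6$ preserves the axis of that rotation. So $|G'|\le4lk$, where $lk$ is the order of the cyclic group of rotations in $G'$ about the $x$-axis.

If $l\ge2$, one of these rotations has angle $\varepsilon z_k$ with $z_k\in[2\pi/3,\pi]$. It commutes with $\Phi_{\tau_R}$, so it preserves the normal graph of $u_R$. By (13), these graphs, dilated by $1/\varepsilon$ in the coordinates $(y,\theta)$, converge to $K$ as $k\to\infty$. But $K$ has no vertical period in $[2\pi/3,\pi]$. So $l=1$ for all large $k$, and $G'=G$. This proves assertion 2. ∎
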